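\documentclass[a4paper]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{xspace}
\usepackage{a4wide}
\usepackage{tikz}

\newcommand{\etal}{\emph{et~al.}\xspace}
\newcommand{\alg}{\textsc{alg}\xspace}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{claim}{Claim}

\title{A Short Proof of the Recoloring Lower Bound for\\
Conflict-Free Coloring of Intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Suppose an algorithm keeps a set of intervals conflict-free colored with respect
to points during $n$ insertions, using at most $c$ colors and at most $r\geq 1$
recolorings per insertion. De~Berg, Leijsen, Markovic, van Renssen, Roeloffzen,
and Woeginger proved that $r>n^{1/(c+1)}/(8c)$. We give a short, self-contained
proof of their theorem. It yields the stronger inequality $r>(n/2)^{1/c}/12$,
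which raises the lower bound for constant~$r$ from $\Omega(\log n/\log\log n)$
to $\Omega(\log n)$ colors. A simple algorithm shows that the resulting bound of
$\Omega(\log n/\log r)$ colors is tight for $7\leq r\leq n$.
\end{abstract}

\section{Introduction}
A client in a wireless network can be served as long as one of the base stations
it hears has a frequency that none of the others it hears is using. This
requirement led Even~\etal~\cite{even} and Smorodinsky~\cite{thesis} to the
following notion. A coloring of a set~$S$ of regions is \emph{conflict-free} if,
for every point~$q$ in the union of~$S$, some color occurs exactly once among the
regions containing~$q$. We discuss only the work closest to ours and refer to the
survey~\cite{survey} for the rest.

In this paper the regions are closed intervals on the real line. Three colors
are then enough if $S$ is known in advance. If the intervals arrive one by one
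and colors are final, $\Omega(\log n)$ colors are needed, as shown by
Abam~\etal~\cite{abam}. De~Berg~\etal~\cite{source} proposed a model between
these two. In their \emph{semi-dynamic} problem, the algorithm colors each newly
inserted interval and may also \emph{recolor} some older ones, after which the
coloring has to be conflict-free. The \emph{fully-dynamic} problem allows
deletions as well. Planar versions were studied by De~Berg and
Markovic~\cite{plane}.

The main lower bound of De~Berg~\etal~\cite[Theorem~2.1]{source} says that a
deterministic algorithm handling $n$ insertions with at most $c$ colors and at
most $r>0$ recolorings per insertion satisfies $r>n^{1/(c+1)}/(8c)$. For
$r=O(1)$ this gives $c=\Omega(\log n/\log\log n)$. They obtained
$c=\Omega(\log n)$ for the restricted class of local algorithms, and they gave a
fully-dynamic algorithm with $O(\log_t n)$ colors and $O(t\log_t n)$ recolorings
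per update.

Their proof of the lower bound is the only one we are aware of. It inserts
intervals in rounds and selects a designated color for each round by the
pigeonhole principle. To show that these colors are distinct, it maintains a
hierarchy of ``living bricks'', defined recursively through all earlier rounds,
and extracts witness points from this hierarchy by a separate induction.

\paragraph{Our contributions.}
In Section~\ref{se:lower} we prove the theorem without the hierarchy and without
designated colors. We look only at the intervals that are currently maximal, and
we record only \emph{how many} colors occur in a stretch of them. Put several
stretches with $k$ colors side by side. If their color sets differ, then together
they already have $k+1$ colors. If their color sets agree, then each color is
repeated too often to be removed by a few recolorings, and a new interval placed
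over half of the stretches needs an extra color. Different parts of the line
never have to agree on their colors. Hence the pigeonhole step disappears, and
with it the loss of a factor~$c$ per round. In particular, the $\Omega(\log n)$
bound holds without any locality assumption.

Two ingredients are borrowed. Covering the left half of a group of $4r$ pieces,
and averaging the recolorings of a round over the groups, is taken
from~\cite{source}. The alternative ``different color sets, or else a new color''
is familiar from lower bounds for proper colorings; it is, for instance, how
Pawlik~\etal~\cite{pawlik} show that triangle-free segment intersection graphs
can have large chromatic number. We do not rely on any result from these papers.

In Section~\ref{se:upper}, which is not needed for the lower bound, we show that
the new bound is asymptotically tight.

\paragraph{Preliminaries: tops and blocks.}
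Call an interval of~$S$ a \emph{top} if no other interval of~$S$ contains it. In
our construction the tops are always pairwise disjoint, so they are ordered from
left to right. A \emph{block} is a non-empty sequence of consecutive tops. It is
a \emph{$k$-block} if its members currently have at least $k$ different colors.

We start from pairwise disjoint intervals and use a single operation. To
\emph{cover} a block~$L$ is to insert an interval~$I$ that starts slightly before
the first member of~$L$, ends slightly after the last one, and meets no top
outside~$L$. Thus $I$ replaces~$L$ in the sequence of tops. The left endpoint of
a top lies in no other interval: this holds initially and covering preserves it.
So after $L$ has been covered, and for as long as $I$ is a top, the left endpoint
of any $J\in L$ lies in $J$ and~$I$ only. Every conflict-free coloring therefore
has the following property.
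\begin{equation}\label{eq:cover}
\text{If a top $I$ was inserted to cover $L$, then no member of $L$ has the color of $I$.}
\tag{$*$}
\end{equation}

\section{The lower bound for semi-dynamic conflict-free colorings}\label{se:lower}
We now prove the main result. Its second inequality is the theorem of
De~Berg~\etal

\begin{theorem}\label{th:lower}
Let $n,c,r$ be positive integers. Suppose a deterministic algorithm \alg
maintains a conflict-free coloring during every sequence of $n$ insertions of
intervals, with at most $c$ colors and at most $r$ recolorings per insertion.
Then
\[
n<2\,(12r)^c, \qquad\text{and in particular}\qquad r>\frac{n^{1/(c+1)}}{8c}.
\]
\end{theorem}
\begin{proof}
Assume that $n\geq 2(12r)^c$. We force $c+1$ colors with fewer than $n$
insertions. Such a sequence is a prefix of one of length~$n$, so \alg has to
respect the bounds $c$ and~$r$ on it.

\begin{claim}
Let $k,m\geq 1$. If there are $12rm$ disjoint $k$-blocks, then by covering at
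most $2m$ blocks we can force \alg into a coloring with $m$ disjoint
$(k+1)$-blocks.
\end{claim}
\begin{proof}[Proof of claim]
Going from left to right, merge the given blocks $4r$ at a time, including any
tops that lie between the merged blocks. This gives $3m$ disjoint blocks, which
we call \emph{groups}. If $m$ of the groups have more than $k$ colors, we are
done without inserting anything.

Otherwise we can select $2m$ groups with exactly $k$ colors each. Let $G$ be a
selected group and let $C_G$ be the set of colors it has at this moment. Each of
the $4r$ given blocks in~$G$ has at least $k$ colors, so it has all colors
of~$C_G$. Cut $G$ after the $2r$-th of these blocks into a left part~$L_G$ and a
right part~$R_G$. Then every color of~$C_G$ occurs at least $2r$ times in~$L_G$
and at least $2r$ times in~$R_G$. For each selected group~$G$, cover $L_G$ by an
interval~$I_G$; see Fig.~\ref{fi:step}.

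During these $2m$ insertions \alg makes at most $2rm$ recolorings. Hence at most
$m$ selected groups have $2r$ or more of their members recolored, and at least
$m$ do not. Let $G$ be one of the latter. After the last insertion, every color
of~$C_G$ still occurs in both $L_G$ and~$R_G$. By~\eqref{eq:cover}, the current
color of~$I_G$ is not in~$C_G$. So $I_G$ followed by~$R_G$ is a $(k+1)$-block,
and different groups give disjoint blocks.
\end{proof}

Now insert $(12r)^c$ disjoint intervals, each of which is a $1$-block. For
$k=1,\ldots,c$ apply the claim with $m=(12r)^{c-k}$. This produces a
$(c+1)$-block after at most
\[
(12r)^c+2\sum_{k=1}^{c}(12r)^{c-k}\;<\;2\,(12r)^c\;\leq\; n
\]
insertions, a contradiction. Hence $n<2(12r)^c$.

The second inequality follows because $2(12r)^c\leq(8rc)^{c+1}$. Indeed, for
$c=1$ this reads $24r\leq 64r^2$, and for $c\geq 2$ both $2$ and $12r$ are at
most~$8rc$.
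\end{proof}

\begin{figure}[tb]
\centering
\begin{tikzpicture}
\foreach \x/\name in {0/a, 1/b, 2.5/b, 3.5/a, 5.5/a, 6.5/b, 8/b, 9/a}{
  \draw[thick] (\x,0) -- (\x+0.7,0);
  \node[anchor=base] at (\x+0.35,-0.4) {$\name$};
}
\draw[thick] (-0.2,0.45) -- (4.4,0.45);
\node[above] at (2.1,0.45) {$I_G$};
\draw (0,-0.55) -- (0,-0.7) -- (4.2,-0.7) -- (4.2,-0.55);
\draw (5.5,-0.55) -- (5.5,-0.7) -- (9.7,-0.7) -- (9.7,-0.55);
\node[below] at (2.1,-0.7) {$L_G$};
\node[below] at (7.6,-0.7) {$R_G$};
\end{tikzpicture}
\caption{A selected group for $r=1$ and $C_G=\{a,b\}$. If at most one of its
members is recolored, then $I_G$ needs a third color, while $a$ and $b$ both
remain in~$R_G$.}
\label{fi:step}
\end{figure}

Solving for $c$ gives $c>\log(n/2)/\log(12r)$, so $O(1)$ recolorings per
insertion require $\Omega(\log n)$ colors. Solving for $r$ shows that at most
$1/\varepsilon$ colors require more than $n^{\varepsilon}/24$ recolorings. Both
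bounds hold already for inputs in which any two intervals are disjoint or nested.

\section{A matching upper bound for semi-dynamic conflict-free colorings}\label{se:upper}
Like the algorithms in~\cite[Sections~3 and~5]{source}, our algorithm uses levels
with separate color sets, a shared dummy color, and chains colored with three
colors. The difference is that we need no search tree, since an interval receives
its level once and for all.

Fix an integer $t\geq 2$. When $I$ is inserted, let $w(I)$ be the number of
intervals present, including $I$, whose left endpoint lies in~$I$. The
\emph{level} of~$I$ is $\lfloor\log_t w(I)\rfloor$. For each level~$\ell$ we keep
a set~$A_\ell$ of \emph{active} intervals of that level, with the following
invariants.
\begin{description}
\item[(I.1)] The union of $A_\ell$ contains every interval of level~$\ell$.
\item[(I.2)] No member of $A_\ell$ is \emph{redundant}, that is, contained in the
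  union of the other members.
\item[(I.3)] The members of $A_\ell$ use three colors reserved for level~$\ell$,
  and intersecting members have different colors. All inactive intervals have the
  dummy color.
\end{description}
A point in the union of~$S$ lies in an active interval by~(I.1), and the color of
this interval is unique at that point by~(I.3). So the coloring is conflict-free.

Among three intervals with a common point, one is contained in the union of the
other two. Thus by~(I.2) no point lies in three members of~$A_\ell$. Moreover,
a member $J$ of~$A_\ell$ meets at most two others, since each of them must
contain an endpoint of~$J$.

\paragraph{Handling insertions.}
Let $I$ be a new interval of level~$\ell$. If $I$ is contained in the union
of~$A_\ell$, it gets the dummy color. Otherwise we add $I$ to~$A_\ell$ and, while
$A_\ell$ has a redundant member, we remove one and give it the dummy color. This
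never removes~$I$. Afterwards (I.1) and (I.2) hold, so $I$ meets at most two other
members, and one of the three colors of level~$\ell$ is available for it.

Only members that meet~$I$ can become redundant. At most four of these contain an
endpoint of~$I$, and the remaining ones, say $s$ many, lie inside~$I$. Each of
the latter contains the left endpoints of at least $t^\ell$ intervals, because
nothing is ever deleted. No point lies in more than two of them, so
$s\,t^\ell\leq 2w(I)<2t^{\ell+1}$ and $s\leq 2t-1$. As there are at most
$\lfloor\log_t n\rfloor+1$ levels, we have proved the following.

\begin{theorem}\label{th:upper}
For every integer $t\geq 2$, a conflict-free coloring can be maintained during
$n$ insertions of intervals with at most $3\lfloor\log_t n\rfloor+4$ colors and
at most $2t+3$ recolorings per insertion.
\end{theorem}

\section{Conclusions}
Counting colors among the maximal intervals is enough to prove the lower bound of
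De~Berg~\etal in a stronger form. Theorem~\ref{th:lower}, together with
Theorem~\ref{th:upper} for $t=\lfloor (r-3)/2\rfloor$, shows that the optimal
number of colors for $n$ insertions with at most $r$ recolorings each is
$\Theta(\log n/\log r)$ whenever $7\leq r\leq n$.

Our algorithm depends on the absence of deletions. We do not know whether
$O(\log n)$ colors and $O(1)$ recolorings per update can also be achieved in the
fully-dynamic problem when the endpoints are arbitrary real numbers.

\end{document}
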